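\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\Large\bf The maximum number of disjoint $3$-GDDs of type $g^tu^1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chang, Chee and Zhou determined when there are two disjoint $3$-GDDs of type $g^tu^1$. We find the largest number of pairwise disjoint ones for all but finitely many admissible triples $(g,t,u)$. It equals $g(t-1)$ if $u\ge g$, and $\lfloor g^2(t-1)(t-2)/(g(t-1)-u)\rfloor$ if $u<g$.
\end{abstract}

\section{Introduction}

Let a finite set of points be partitioned into {\em groups}, and call a subset {\em transverse} if it meets every group at most once. A {\em group divisible design} with block size three, or $3$-GDD, is a set of transverse triples, called {\em blocks}, that covers each transverse pair exactly once. It has {\em type} $g^tu^1$ if there are $t$ groups of size $g$ and one further group of size $u$. Throughout, $g,u\ge1$ and $t\ge3$. We write $X$ for the union of the first $t$ groups, $U$ for the last group, and $K$ for the complete $t$-partite graph on $X$. Put
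\[
n=gt,\qquad d=g(t-1),\qquad e=g(t-2),\qquad r=d-u .
\]
Thus $K$ is $d$-regular and each of its edges lies in $e$ triangles. A $3$-GDD of type $g^tu^1$ amounts to a decomposition of $K$ into $u$ $1$-factors, indexed by $U$, and a set of triangles forming an $r$-regular graph. In this notation the existence theorem of Colbourn, Hoffman and Rees reads as follows.

\begin{Lemma}[\cite{chr}]\label{chr}
A $3$-GDD of type $g^tu^1$ exists if and only if $n$ is even, $r$ is a nonnegative even integer, and $3\mid nr$.
\end{Lemma}

We call such a triple $(g,t,u)$ {\em admissible}. Two $3$-GDDs with the same groups are {\em disjoint} if they share no block. Let $D(g,t,u)$ be the largest number of pairwise disjoint $3$-GDDs of type $g^tu^1$. Such families yield nonbinary constant-weight codes \cite{cl}, and the alphabet that can be reached grows with the size of the family. The closest earlier results are these.

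\begin{Lemma}\label{known}
Let $(g,t,u)$ be admissible.
\begin{enumerate}
\item[{\rm(1)}] {\rm(Chang, Chee and Zhou \cite{ccz})} $D(g,t,u)\ge2$.
\item[{\rm(2)}] {\rm(Lei \cite{lei})} If $u=g$ and $(g,t)\ne(1,6)$, then $D(g,t,u)=g(t-1)$.
\end{enumerate}
\end{Lemma}

Part (2) is the existence theorem for large sets of uniform $3$-GDDs, which also settles the omitted case $u=0$. Its case $g=1$ is the theorem of Lu \cite{lu} and Teirlinck \cite{teir} on large sets of Steiner triple systems. Niu, Cao and Javadi \cite{ncj} extended it to arbitrary index, and Keevash \cite{k2} obtained large sets of designs with any fixed block size and large order. For $u\ne g$ we know of no general bound better than (1).

Counting gives an upper bound. Put
\[
M=\begin{cases} d,& u\ge g,\\ \lfloor de/r\rfloor,& u<g.\end{cases}
\]

\begin{Lemma}\label{upper}
$D(g,t,u)\le M$.
\end{Lemma}
\begin{proof}
A pair $\{x,\infty\}$ with $x\in X$ and $\infty\in U$ lies in $d$ transverse triples, and each design uses one of them. Also $K$ has $nde/6$ triangles, and each design uses $nr/6$ of them.
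\end{proof}

We prove that this bound is attained.

\begin{Theorem}[Main Theorem]\label{main}
There is an absolute constant $n_0$ such that every admissible triple $(g,t,u)$ with $gt\ge n_0$ satisfies
\[
D(g,t,u)=\begin{cases} g(t-1),& u\ge g,\\[4pt] \left\lfloor\dfrac{g^2(t-1)(t-2)}{g(t-1)-u}\right\rfloor,& u<g.\end{cases}
\]
\end{Theorem}

No relation among $g$, $t$ and $u$ is assumed beyond admissibility. Since $u<gt$, only finitely many admissible triples are left out. Some must be left out, as we show in Section 6. We do not compute $n_0$ or list the exceptions.

The main outside tool is Keevash's decomposition theorem. We also take from \cite{k2,kc} the idea of encoding large sets and resolutions as clique decompositions with an extra class of vertices. That theorem needs dense hypergraphs with parts of comparable size. These requirements fail when $r$ is small, and when $t$ is bounded and $u$ is small, so Sections 3 and 5 treat these ranges by separate constructions. Section 4 covers the rest.

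\section{Decomposition tools and preliminary results}

Multigraphs are added and subtracted as edge weightings, and a triple is identified with its triangle.

Let $V$ be a set partitioned into {\em parts}. The {\em type} of a subset lists the sizes of its intersections with the parts. Fix a nonempty set $\Theta$ of types of $4$-sets, a family of {\em forbidden} pairs and triples, and $j\in\{2,3\}$. A set is {\em free} if it contains no forbidden set. A $j$-set is {\em proper} if it lies in a $4$-set with type in $\Theta$.

Let $G$ be a $j$-uniform multigraph on $V$ whose edges are free and proper. A {\em clique} is a free $4$-set with type in $\Theta$ all of whose $j$-subsets are edges. For $f\subseteq V$, the {\em degree vector} $G(f)$ counts, type by type, the edges containing $f$. A vertex $w\notin S$ is {\em good} for $S\subseteq V$ if, for every free $A\subseteq S$, the set $A\cup\{w\}$ is free, and is an edge whenever it is a proper $j$-set.

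\begin{Theorem}[Keevash \cite{k2,kc}]\label{K}
For every $p$ there is $s=s(p)$ such that for every $\eta>0$ there is $\xi>0$ for which the following holds when $n$ is large. Suppose that $V$ has at most $p$ parts, each of size between $n/p$ and $pn$, and that:
\begin{enumerate}
\item[{\rm(K1)}] for $|f|<j$, the vector $G(f)$ is an integer combination of vectors $Q(f)$, where $Q$ is the complete $j$-graph on a $4$-set that contains $f$ and has type in $\Theta$;
\item[{\rm(K2)}] for $|S|\le s$, every part has at least $\eta n$ vertices that are good for $S$;
\item[{\rm(K3)}] the cliques can be given weights in $[\eta n^{j-4},\eta^{-1}n^{j-4}]$ so that the total weight on each edge is $1\pm\xi$ times its multiplicity.
\end{enumerate}
Then $G$ decomposes into cliques.
\end{Theorem}

This is a special case of the generalised partite theorem for families of hypergraphs in \cite[Section 5]{kc}, with one edge colour. (For a single hypergraph it is \cite[Theorem 7.8]{k2}.) In the terminology of those papers, that theorem says the following. Let $\mathcal H$ be a family of $j$-graphs on $[q]$, let $\mathcal P$ partition $[q]$, let $h=2^{50q^3}$, let $\omega$ be small and let $v$ be large. Let $\Phi$ be an exactly adapted $[q]$-complex whose parts have sizes in $[v/h,v]$. If $G$ is an $(\mathcal H,\mathcal P)$-divisible $(\mathcal H,\mathcal P)$-blowup, $G$ is $(\mathcal H,\omega^{h^{20}},\omega)$-regular in $\Phi$, and $(\Phi,G)$ is $(\omega,h)$-extendable, then $G$ has an $\mathcal H$-decomposition in $\Phi$.

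To obtain Theorem \ref{K}, take $q=4p$, with at least four labels for each part, and $s=qh$. Let $\Phi$ consist of the part-respecting injections with free image. For each type in $\Theta$, put into $\mathcal H$ a complete $j$-graph on four labels of that type, the other labels being isolated. Then (K1) gives divisibility, since the condition for $|f|=j$ is automatic. Applying (K2) one vertex at a time gives extendability. It also shows that the number of labelled embeddings of each clique has order $n^{q-4}$. Dividing the weights of (K3) equally among these embeddings gives regularity.

In all our applications $V=V_0\cup C$, where $C$ is a part whose elements are called {\em colours}. We fix a set $\Theta_0$ of types of triples in $V_0$, and $\Theta$ consists of the types obtained by adding one colour. A multigraph $R$ on $V_0$ is {\em triangle-divisible} if, for $|f|\le1$, the vector $R(f)$ is an integer combination of vectors $T(f)$, where $T$ is a triangle that contains $f$ and has type in $\Theta_0$.

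\begin{Lemma}\label{colour}
Suppose that only pairs in $V_0$ are forbidden. Let $\T$ be a set of free triples with types in $\Theta_0$. Let $R_c$, $c\in C$, be triangle-divisible multigraphs with $\sum_cR_c=\sum_{T\in\T}T$. Let $G$ consist of $\T$ and of the triples $\{x,y,c\}$, each taken with the multiplicity of $xy$ in $R_c$.
\begin{enumerate}
\item[{\rm(1)}] $G$ satisfies {\rm(K1)}.
\item[{\rm(2)}] If the $R_c$ are all equal, the constant weight $1/|C|$ gives each edge of $G$ exactly its multiplicity.
\item[{\rm(3)}] A clique decomposition of $G$ partitions $\T$ into sets $\T_c$, where $\T_c$ is a triangle decomposition of $R_c$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $f\subseteq V_0$, add an arbitrary colour to each triple of $\T$ containing $f$. The degree vectors of the resulting $4$-sets sum to $G(f)$, because $\sum_cR_c=\sum_TT$. If $f$ contains one colour $c$, then (K1) is the triangle-divisibility of $R_c$. If $f$ contains two colours, then $G(f)=0$. This proves (1). In (2), the cliques are all the sets $T\cup\{c\}$ with $T\in\T$, and the assertion follows. For (3), let $\T_c$ consist of the triples that lie in a clique of the decomposition together with $c$.
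\end{proof}

Put $t_0=4s(20)^2$. Unless stated otherwise, we take $V_0=X$, let $\Theta_0$ be the set of types of the triangles of $K$, and use the following parts.
\begin{itemize}
\item If $t>t_0$, then $X$ is a single part, pairs inside a group are forbidden, and $p=20$.
\item If $t\le t_0$, then each group is a part, no pair is forbidden, and $p=20t_0$.
\end{itemize}
A {\em candidate} for $S$ is a vertex outside $S$ that forms no forbidden pair with a vertex of $S$. If $t>t_0$ and $|S|\le s(20)$, at least $3n/4$ points of $X$ are candidates.

Consider a multigraph whose edges join different groups among $t$ groups of equal size. For $t=3$ we call it {\em balanced} if every vertex sends equally many edges to the other two groups. For $t=4$ we call it balanced if all six pairs of groups are joined by equally many edges. For $t\ge5$ it is always called balanced. A regular sum of triangles is balanced. This is clear for $t=3$, and for $t=4$ regularity forces each group to be missed by the same number of triangles.

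\begin{Lemma}\label{bal}
Let $Y$ be a balanced $\ell$-regular multigraph on the edges of $K$, where $\ell$ is even and $3\mid n\ell$. Then $Y$ is triangle-divisible.
\end{Lemma}
\begin{proof}
For $t>t_0$ we only need even degrees and a number of edges divisible by $3$. Let $t\le t_0$. For $t=3$ the conditions are given by balance. For $t\ge4$, the degree vectors of the triangles at a point generate all vectors with even sum, so only $f=\emptyset$ remains. If $t=4$, any two groups are joined by $g\ell/3$ edges. This number is even, so we take each of the four types of triangle $g\ell/6$ times. If $t\ge5$, we use the theorem of Graver and Jurkat \cite{gj} and Wilson \cite{w}: an integer weighting of $K_t$ with even degrees and total divisible by $3$ is an integer combination of triangles.
\end{proof}

When $u<g$ we have $e<r$, and we write
\begin{equation}\label{kr}
\kappa=\lfloor eu/r\rfloor\le u-1,\qquad M=e+\kappa,\qquad \rho=de-Mr .
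\end{equation}
Then $0\le\rho<r$ and $Mu=\kappa d+\rho$. Since $de$ is even and $3\mid nde$, the integer $\rho$ is even and $3\mid n\rho$.

From now on $(g,t,u)$ is admissible, $\eps>0$ is a small constant depending only on $t_0$, and $n$ is large in terms of $\eps$. In Sections 3 and 5, the number $\eta$ and all implied constants depend only on $t_0$, so we may choose $\eps$ to make errors $O(\eps)$ smaller than $\xi$. Section 4 works for any fixed $\eps$.

All our probabilistic estimates use the bounded differences inequality \cite{mcd}, for independent choices or random subsets of given size. Each count depends on $O(n)$ choices and changes by $O(1)$ when one choice is altered. It is therefore within $n^{2/3}$ of its mean with probability $1-\exp(-\Omega(n^{1/3}))$. There are only polynomially many counts, so all the estimates hold together.

\section{The case $r\le\eps d$}

Here $u>g$ and $M=d$. Let $C$ be a set of $d$ colours. We first choose the blocks inside $X$ for all $d$ designs, and afterwards the $1$-factors.

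\begin{Lemma}\label{sparse}
If $r\le\eps d$, there are $r$-regular subgraphs $R_c$ of $K$, $c\in C$, that have pairwise disjoint triangle decompositions and satisfy $\sum_cR_c=rK$.
\end{Lemma}
\begin{proof}
Put $\mu=1$ if $3\mid n$ and $\mu=3$ otherwise, so that $2\mu\mid r$. We work in $r/(2\mu)$ rounds. In each round every edge of $K$ is covered $2\mu$ times, and every colour receives triangles forming a $2\mu$-regular graph.

Choose a balanced $a$-regular spanning subgraph $A$ of $K$ with $a\le5$ and $a\equiv d\pmod{2\mu}$, as follows. For $t=3$ take $a=0$. Otherwise let $a$ be the residue of $d$ modulo $6$. For $t=4$, the graph $A$ is then empty or a $K_4$-factor. For $t\ge5$, take $a$ members of a $1$-factorization of $K$, which exists by Lemma \ref{chr} with $u=d$.

Write $2\mu K$ as the sum of $2\mu-1$ copies of $K-A$ and one copy of $K+(2\mu-1)A$. Each summand $Y$ is balanced and has degree $2\mu k$ for an integer $k$, and these integers add up to $d$. In each round we split $C$ accordingly and treat the summands one at a time.

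Consider a summand $Y$ and its set $C'$ of $k$ colours. Forbid every triangle used so far, and every $\{x,y,c\}$ with $c\in C'$ such that $xy$ already lies in a triangle of colour $c$. Each pair lies in at most $2r$ forbidden triples. Let $G$ be the $2$-uniform multigraph consisting of $Y$ and $\mu$ copies of each edge between $X$ and $C'$.

We check (K1). By Lemma \ref{bal}, $Y$ is triangle-divisible. At a point $x$, a combination of triangles representing $Y(\{x\})$ has coefficient sum $\mu k$, which is the number of edges from $x$ to $C'$. At $\emptyset$, a combination representing $Y(\emptyset)$ meets each part $P$ of $X$ a total of $\mu k|P|$ times, which is the number of edges from $P$ to $C'$. At a colour, we need $(\mu|P|)_P$ to be an integer combination of types in $\Theta_0$. This is clear for $t=3$. For $t\ge4$ these types generate all vectors with sum divisible by $3$, and $3\mid\mu n$.

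If $Y=K+(2\mu-1)A$, we first remove the surplus $(2\mu-1)A$, which has degree at most $25$. For each surplus edge $xy$ in turn, choose a clique $\{x,y,z,c\}$ such that
\begin{itemize}
\item $xz$ and $yz$ are edges of $K-A$;
\item none of $xz,yz,xc,yc,zc$ lies in a clique chosen earlier in this step;
\item $z$ and $c$ have each been chosen in these roles fewer than $\sqrt n$ times.
\end{itemize}
Only $O(\eps n)$ choices of $z$, and then of $c$, are excluded, so this is possible. Delete the edges of these cliques from $G$, which preserves (K1), and forbid the triples $\{x,y,c\}$ just used.

Now $G$ is simple on $X$. At each vertex, all but $O(\sqrt n)$ pairs have their standard multiplicity, namely $1$ on $K$ and $\mu$ between $X$ and $C'$. Each pair lies in $O(\eps n)$ forbidden triples. Hence all but $O(\eps n)$ candidates for a set of at most $s$ vertices are good, and (K2) holds.

Give a clique $\{x,y,z,c\}$ the weight $m_{xc}m_{yc}m_{zc}/(\mu^3ek)$, where $m_{xc}$ is the multiplicity of $xc$. An edge $xy$ lies in $(1\pm O(\eps))ek$ cliques, and an edge $xc$ lies in $(1\pm O(\eps))de/2$ cliques. In all but $O(n^{3/2})$ of these cliques the other five edges have standard multiplicity. As $2\mu k=d+O(1)$, (K3) follows.

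By Theorem \ref{K}, $G$ decomposes into cliques. Together with the deleted cliques, they give a triangle decomposition of $Y$ in which each colour of $C'$ covers each point $\mu$ times. The forbidden triples and the choice of the deleted cliques ensure that no triangle is repeated and that no colour covers an edge twice.
\end{proof}

\begin{Lemma}\label{case1}
If $r\le\eps d$, then $D(g,t,u)=M$.
\end{Lemma}
\begin{proof}
Take the graphs $R_c$ of Lemma \ref{sparse}. We apply Lemma \ref{colour} with the roles of $C$ and $U$ exchanged. Let $V_0=X\cup C$, with $C$ as an additional part, and let $U$ be the set of colours. Let $\Theta_0$ consist of the types of the triples formed by an edge of $K$ and a point of $C$. To every $\infty\in U$ assign the complete multipartite graph of type $g^td^1$ on $X\cup C$. A $1$-factorization of $K$ shows that this graph is triangle-divisible. Put
\[
\T=\{\{x,y,c\}: c\in C,\ xy\in K-R_c\}.
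\]
Every edge $xy$ of $K$ and every pair $xc$ lies in $d-r=u$ triples of $\T$. So Lemma \ref{colour} gives (K1) and (K3). Each such pair misses only $r\le\eps d$ of the triples available to it, which gives (K2).

Theorem \ref{K} now partitions $\T$ into $3$-GDDs $\T_\infty$ of type $g^td^1$, $\infty\in U$. Let $F_{c,\infty}=\{xy:\{x,y,c\}\in\T_\infty\}$. For fixed $c$ these $1$-factors partition $K-R_c$, and for fixed $\infty$ they partition $K$. The triangles of $R_c$ and the triples $\{x,y,\infty\}$ with $xy\in F_{c,\infty}$ form a $3$-GDD of type $g^tu^1$. These $d$ designs are pairwise disjoint.
\end{proof}

\section{The case $r>\eps d$ with $t>t_0$ or $u>\eps g$}

We assume these inequalities throughout the section, and implied constants may depend on $\eps$. We work on $X\cup U$, with $\Theta_0$ the set of types of its transverse triples. If $t>t_0$, then $X\cup U$ is a single part, pairs inside any of the $t+1$ groups are forbidden, and $p=20$. If $t\le t_0$, the $t+1$ groups are the parts and $p=\lceil20t_0/\eps\rceil$. Let $s=s(p)$.

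Call a set $\T$ of transverse triples {\em rich} if, whenever $S\subseteq X\cup U$ and $|S|\le s$, every part has $\Omega(n)$ candidates $w$ such that all transverse triples $\{x,y,w\}$ with $x,y\in S$ belong to $\T$.

\begin{Lemma}\label{split}
A rich set $\T$ that covers every transverse pair exactly $M$ times can be partitioned into $M$ $3$-GDDs of type $g^tu^1$.
\end{Lemma}
\begin{proof}
Take $M$ colours, and let each $R_c$ be the graph of all transverse pairs. It is triangle-divisible by Lemma \ref{chr}. Lemma \ref{colour} gives (K1) and (K3), and richness gives (K2). Apply Theorem \ref{K}.
\end{proof}

\begin{Lemma}\label{case2}
Under the assumptions of this section, $D(g,t,u)=M$ if $u\ge g$.
\end{Lemma}
\begin{proof}
Here $\eps d<r\le e$. Let $\lambda=\gcd(r,e,6)$. If $d$ is odd, then $r$ and $e$ are even. If $3\nmid nd$, then $r$ and $e$ are multiples of $3$. So $\lambda K$ is triangle-divisible on $X$ by Lemma \ref{bal}.

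Apply Lemma \ref{colour} and Theorem \ref{K} on $X$ to the set of all triangles of $K$, with $e/\lambda$ colours and every $R_c=\lambda K$. Every candidate is good, so (K2) holds. We obtain a partition of the triangles into $e/\lambda$ classes, each covering every edge $\lambda$ times. (Such partitions are constructed in \cite{ncj} without assuming that $n$ is large.)

Let $\T$ consist of all transverse triples meeting $U$ and of $r/\lambda$ classes chosen at random. Every transverse pair is covered $d$ times. Fix $S$. A candidate in $U$ always has the property required for richness. A candidate in $X$ has it with probability at least $(\eps/2)^{s^2}$, and each class affects at most $6s^2$ candidates. Hence $\T$ is rich with high probability, and Lemma \ref{split} applies.
\end{proof}

\begin{Lemma}\label{case3}
Under the assumptions of this section, $D(g,t,u)=M$ if $u<g$.
\end{Lemma}
\begin{proof}
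We use (\ref{kr}). The triple $(g,t,d-\rho)$ is admissible and $d-\rho>u$. By Lemma \ref{chr}, $K$ splits into $d-\rho$ $1$-factors and a $\rho$-regular graph $W$ with a triangle decomposition $\mathcal W$. By Petersen's theorem, $W$ splits into $\rho/2$ $2$-factors.

We shall assign to each of these factors $F$ a set $U_F\subseteq U$, of size $\kappa$ for a $1$-factor and $\kappa+1$ for a $2$-factor. Let $G_\infty$ be the union of the factors $F$ with $\infty\in U_F$. Then $\sum_\infty G_\infty=\kappa K+W$, so the average degree of the graphs $G_\infty$ is $M$. Let $\T$ consist of the triangles of $K$ outside $\mathcal W$ and the triples $\{x,y,\infty\}$ with $xy\in G_\infty$. Every edge of $K$ is covered $e+\kappa=M$ times. By Lemma \ref{split}, it suffices to make every $G_\infty$ $M$-regular and $\T$ rich.

We first show that regularity can be achieved. Choose integers $\beta_\infty$, as equal as possible, with sum $(\kappa+1)\rho/2$. They lie in $[0,\rho/2]$ because $\kappa+1\le u$. Put $\alpha_\infty=M-2\beta_\infty$. These integers sum to $\kappa(d-\rho)$, and each differs by less than $2$ from their mean $\bar\alpha=\kappa(d-\rho)/u$. If $\kappa=0$, then $(e+1)u<e+g$, so $u=1$ and $\alpha_\infty=0$. If $\kappa\ge1$, then $1<\bar\alpha<d-\rho-1$. In both cases $0\le\alpha_\infty\le d-\rho$. Arrange the $1$-factors in a cycle and go round it $\kappa$ times, giving $\alpha_\infty$ consecutive ones to each $\infty$ in turn. Distribute the $2$-factors in the same way, $\beta_\infty$ at a time. Each $G_\infty$ is then $M$-regular.

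Put $\gamma=1/(8s^2)$. We distinguish three cases.

Case 1: $t>t_0$. Each $K-G_\infty$ has degree $g-\kappa\le g$, and each edge of $K$ lies in at most one triangle of $\mathcal W$. So each pair in $S$ rules out at most $g$ candidates in $X$. At least $3n/4-s^2g\ge n/2$ candidates remain, and the assignment above is rich.

Case 2: $t\le t_0$ and $g-u\le\gamma g$. We have $u-\kappa=\lceil u(g-u)/r\rceil\le\gamma g$, and so $g-\kappa\le2\gamma g$. Each pair in $S$ rules out at most $2\gamma g$ candidates in any part. Again the assignment above is rich.

Case 3: $t\le t_0$ and $g-u>\gamma g$. Now $u>\eps g$ and $1/3\le\kappa/u\le1-\gamma/t$. We discard the assignment above and choose the sets $U_F$ of the prescribed sizes independently and uniformly. With high probability:
\begin{enumerate}
\item[(a)] each $G_\infty$ has degree $M\pm n^{2/3}$;
\item[(b)] for any distinct $\infty,\infty'$, there are $\Omega(n)$ $1$-factors $F$ with $\infty\in U_F$ and $\infty'\notin U_F$;
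\item[(c)] $\T$ is rich.
\end{enumerate}
For (b), recall that there are more than $u$ $1$-factors. For (c) in the part $U$, we intersect at most $s^2$ independent random subsets of density at least $1/3$. For (c) in a group of $X$, the triangles of $\mathcal W$ exclude at most $s^2$ candidates. Any other candidate succeeds with probability at least $4^{-s^2}$, and each $U_F$ affects at most $2s$ candidates.

It remains to correct the degrees. As long as they are not all $M$, take $\infty$ of degree above $M$ and $\infty'$ of degree below $M$. Choose a $1$-factor $F$ as in (b) whose set has been altered fewer than $n^{5/6}$ times, and replace $\infty$ by $\infty'$ in $U_F$. By (a), each point of $U$ takes part in at most $n^{2/3}$ moves. So (b) persists, there are at most $n^{5/3}$ moves, and at most $n^{5/6}$ factors become unavailable. The process therefore ends with all degrees equal to $M$. Only $O(n^{5/6})$ triples through any pair have changed, so $\T$ is still rich.
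\end{proof}

\section{The case $t\le t_0$ and $u\le\eps g$}

Now $U$ is too small to be a part, so we construct all the $1$-factors directly. The graphs they leave must be triangle-divisible, which is a real restriction when $t=3,4$. We first solve the problem on a bounded quotient of $K$. We keep the notation (\ref{kr}), and define $b$ and $\sigma$ by the following table.
\begin{center}
\begin{tabular}{l|c|c}
 & $b$ & $\sigma$\\ \hline
$t\ge5$ & $\gcd(g,6)$ & $1$\\
$t=4$, $3\mid g$ & $3$ & $1$\\
$t=4$, $3\nmid g$ & $1$ & $3$\\
$t=3$, $4\mid g$ & $4$ & $2$\\
$t=3$, $g\equiv2\pmod4$ & $2$ & $\gcd(u,4)$
\end{tabular}
\end{center}
By admissibility, $b\mid g$, $\sigma\mid u$, the number $N=bt$ is even, and $3\mid N$ if and only if $3\mid n$. Let $B$ be the complete $t$-partite graph on $\Z_N$ whose groups are the residue classes modulo $t$. Put $m=g/b$ and $\delta=b(t-1)$, so that $B$ is $\delta$-regular and $d=m\delta$.

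If $3\mid N$, let $Y$ be the sum of the $N/3$ disjoint triangles $\{3i,3i+1,3i+2\}$. Otherwise let $Y$ be the sum of the $N$ triangles $\{i,i+1,i+2\}$. The degree of $Y$ is $2$ or $6$ respectively. It divides $\rho$, and it divides the degree of $b(t-2)B$, which is the sum of all triangles of $B$. So there is a $\rho$-regular sum of triangles
\[
\overline W=k\,b(t-2)B+k'Y,\qquad k,k'\ge0,\quad k'=O(1).
\]
Its edges have multiplicity $\rho/\delta+O(1)$.

We claim that these multiplicities are at most $m$. We have $d-\rho>u$, and $d-\rho\equiv-\kappa u\pmod g$ because $Mu=\kappa d+\rho$. If $u\le\sqrt{g/2}$, then $\kappa u\le g/2$, and so $d-\rho\ge g/2$. In every case $d-\rho\ge\sqrt{g/2}$, which proves the claim.

Put $Z=\kappa mB+\overline W$. This multigraph is balanced and $Mu$-regular. A {\em unit} is an ordered $\sigma$-tuple of $1$-factors of $B$ whose sum is balanced. Let $\Lambda$ be the group of edge weightings generated by the sums of units.

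\begin{Lemma}\label{lattice}
$Z\in\Lambda$.
\end{Lemma}
\begin{proof}
Case 1: $t\ge5$. The graph $B$ is $3$-connected, it is not the Petersen graph, and it has a $1$-factor after the deletion of any two vertices. For such a graph, Lov\'asz \cite{lov} proved that every integer weighting with constant vertex sums is an integer combination of $1$-factors.

Case 2: $t=4$ and $b=1$. Then $Z$ is a multiple of $B=K_4$, and a $1$-factorization of $K_4$ is a unit.

Case 3: $t=4$ and $b=3$. A unit is a $1$-factor with one edge between each two groups. Subtracting $Mu$ times a unit from $Z$, we get a weighting with sum zero at every vertex and between every two groups. Let $x,x'$ lie in one group and $y,z$ outside it. Then $xy+x'z-xz-x'y\in\Lambda$. Indeed, it is a difference of two units if $y$ and $z$ are in different groups, and otherwise it is a sum of two such differences.

Fix a root in each group, and treat the other vertices $x$ in turn. Let $x'$ be the root in the group of $x$, and let $z$ be another root. Use the weightings above to move all the weight at $x$ onto $xz$, where it must be zero. This does not disturb the vertices treated earlier. The final weighting is supported on the roots and has sum zero between every two groups, so it vanishes.

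Case 4: $t=3$. Write the vertices of the three groups as $x_i,y_i,z_i$ with $i\in\Z_b$, so that $Y$ consists of the triangles $x_iy_iz_i$. Let $H_{\alpha\beta\gamma}$ be the balanced $2$-factor with edges $x_iy_{i+\alpha}$, $y_iz_{i+\beta}$, $z_ix_{i+\gamma}$. If $\alpha+\beta+\gamma\ne0$ in $\Z_b$, its cycles are even, so it is a sum of two $1$-factors. For $b=4$ the lemma follows from
\[
B=H_{001}+H_{110}+H_{222}+H_{333},\qquad Y=H_{100}+H_{001}-H_{101}.
\]
For $b=2$ we have
\[
B+Y=H_{100}+H_{010}+H_{001},\qquad 2B=H_{100}+H_{010}+H_{001}+H_{111}.
\]
Here $Z=k''B+k'Y$, where $k''=\kappa m+2k\equiv\kappa\pmod 2$ because $m$ is odd. From $\rho=8k+2k'$ and $M=g+\kappa$ we get
\[
k'\equiv\rho/2\equiv Mu/2\equiv\kappa u/2\pmod2 .
\]
If $\sigma=2$, then $k'\equiv k''\pmod 2$, so $Z$ is an integer combination of $B+Y$ and $2B$. If $\sigma=4$, then $k'$ is even. In that case a $1$-factorization of $B$ is a unit, and $2(B+Y)$ is a sum of three units. Again $Z\in\Lambda$.
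\end{proof}

Let $C$ be a set of $M$ colours. We consider arrays with rows indexed by $C$ and columns indexed by $U$.

\begin{Lemma}\label{base}
There is an array of $1$-factors of $B$ with total $Z$, in which every row has a balanced sum and every edge occurs at most $m$ times in each row and in each column.
\end{Lemma}
\begin{proof}
Let $\mathcal U$ be the set of all units. The automorphism group of $B$ is edge-transitive and preserves $\mathcal U$. Hence, in each of the $\sigma$ positions, the members of $\mathcal U$ cover every edge $|\mathcal U|/\delta$ times. In particular, the sum of all units is a multiple of $B$.

By Lemma \ref{lattice}, subtracting a suitable multiple of this sum from $Z$ leaves a member of $\Lambda$ with bounded weights. There are only boundedly many of these. So $Z$ is a sum of $Mu/\sigma$ units in which each unit occurs $Mu/(\sigma|\mathcal U|)+O(1)$ times. These coefficients are positive because $n$ is large.

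Split the columns into $u/\sigma$ bundles of $\sigma$ columns. List the $Mu/\sigma$ units with equal ones consecutive, and deal them cyclically to the bundles. Each bundle receives $M$ units, which we place one in each row, and it receives each member of $\mathcal U$ exactly $M/|\mathcal U|+O(1)$ times. So an edge occurs $M/\delta+O(1)$ times in a column. This is less than $m$, since $d-M\ge g/2$. In a row an edge occurs at most $u\le m$ times. Every row is a sum of units and hence is balanced.
\end{proof}

Identify $X$ with $\Z_N\times\Z_m$, so that $K$ is the blow-up of $B$, and order $\Z_N$ linearly. For an edge $vv'$ of $B$ with $v<v'$ and for $a\in\Z_m$, call $\{(v,x)(v',x+a):x\in\Z_m\}$ the {\em lift} of $vv'$ with difference $a$. For each edge choose a set $S_{vv'}\subseteq\Z_m$ whose size is the multiplicity of $vv'$ in $\overline W$. Let $W$ be the union of the lifts with these differences. It is a balanced $\rho$-regular subgraph of $K$.

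\begin{Lemma}\label{lift}
For any choice of the sets $S_{vv'}$, there is an array $(F_{c,\infty})$ of $1$-factors of $K$ with total $\kappa K+W$, in which every row has a balanced sum and any two entries in the same row or column are edge-disjoint.
\end{Lemma}
\begin{proof}
Take the array of Lemma \ref{base} and fix an edge $vv'$ of $B$. The cells containing it form a bipartite graph between rows and columns. This graph has $\kappa m+|S_{vv'}|$ edges and maximum degree at most $m$. By the equitable form of K\"onig's theorem \cite{dw}, its edges can be partitioned into $m$ matchings whose sizes differ by at most one. Index these by $\Z_m$ so that those indexed by $S_{vv'}$ have size $\kappa+1$ and the others have size $\kappa$. In each cell of the matching with index $a$, replace $vv'$ by its lift with difference $a$. Doing this for every edge of $B$ gives the required array.
\end{proof}

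\begin{Lemma}\label{case4}
If $t\le t_0$ and $u\le\eps g$, then $D(g,t,u)=M$.
\end{Lemma}
\begin{proof}
We choose the sets $S_{vv'}$ in one of two ways.

If $\rho\le d/4$, all multiplicities in $\overline W$ are less than $m/3$. For each triangle $v<v'<v''$ in the sum defining $\overline W$, choose $a,a'$ so that $a$, $a'$ and $a+a'$ are still unused on $vv'$, $v'v''$ and $vv''$ respectively. Fewer than $m^2$ pairs $(a,a')$ are excluded. The three lifts form $m$ disjoint triangles, so the resulting graph $W$ has a triangle decomposition. Let $\T$ be the set of all other triangles of $K$.

If $\rho>d/4$, choose the sets independently and uniformly, and put $\theta=\rho/d$. With high probability, any $i\le s$ points outside a group have $(1+o(1))\theta^ig$ common $W$-neighbours in that group. Fix such a choice. Let $\T$ be the set of all triangles of $K$, and introduce one extra colour $c_*$ with $R_{c_*}=W$.

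In both cases apply Lemma \ref{lift}, and put $R_c=K-\sum_\infty F_{c,\infty}$ for $c\in C$. These graphs are balanced and $r$-regular, and
\[
\sum_{c\in C}R_c=(M-\kappa)K-W=eK-W .
\]
By Lemma \ref{bal}, they and $W$ are triangle-divisible. So Lemma \ref{colour} applies, with $c_*$ included if it is present, and gives (K1).

For $c\in C$, each point lies in only $u\le\eps g$ edges of $K-R_c$. Each edge of $K$ is missing from at most $u$ of these graphs $R_c$, and lies in at most one triangle outside $\T$. Hence, for $|S|\le s$, all but $O(\eps n)$ colours are good. In each group, all but $O(\eps n)$ points satisfy the conditions that do not involve $c_*$, and at least $(4^{-s}-o(1))g$ points satisfy those that do. This proves (K2).

Give weight $1/e$ to each clique with a colour in $C$, and weight $1/(\theta^2e)$ to each clique containing $c_*$. A triple of $\T$ lies in $e+O(\eps n)$ cliques of the first kind and in at most one of the second. An edge $\{x,y,c\}$ with $c\in C$ lies in $e+O(\eps n)$ cliques. An edge $\{x,y,c_*\}$ lies in $(1+o(1))\theta^2e$ cliques. This proves (K3).

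By Theorem \ref{K}, the graphs $R_c$, $c\in C$, have pairwise disjoint triangle decompositions. Adding to the one for $c$ the triples $\{x,y,\infty\}$ with $xy\in F_{c,\infty}$ gives a $3$-GDD of type $g^tu^1$. The entries in each column of the array are edge-disjoint, so these $M$ designs are pairwise disjoint.
\end{proof}

\section{Conclusion}

Lemmas \ref{case1}, \ref{case2}, \ref{case3} and \ref{case4} cover every admissible triple with $gt$ large, and in each of them the upper bound comes from Lemma \ref{upper}. This proves the Main Theorem.

The formula does not hold for all admissible triples. It fails at $(1,6,1)$, since there is no large set of Steiner triple systems of order $7$. It also fails at the nonuniform triple $(1,6,3)$, where $M=5$. Indeed, five disjoint designs would use every transverse triple meeting $U$. Their blocks inside $X$ would then give five partitions of $X$ into two triples, with every pair together exactly twice. Writing these partitions as $\pm1$ vectors and adding the all-one vector would give a Hadamard matrix of order $6$, which does not exist. The complete list of exceptions remains open.

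We end with three consequences.

\begin{Corollary}
Let $(g,t,u)$ be admissible with $gt\ge n_0$.
\begin{enumerate}
\item[{\rm(1)}] A $3$-GDD of type $g^tu^1$ and index $\lambda\ge1$ without repeated blocks exists if and only if $\lambda\le M$.
\item[{\rm(2)}] If $g=1$ and $u\equiv1,3\pmod 6$, then any Steiner triple system of order $u$ is a subsystem of $t-1$ Steiner triple systems on a common set of $t+u$ points, no two of which share any further block. The number $t-1$ is best possible.
\item[{\rm(3)}] For $2\le q\le M+1$ there is a $q$-ary group divisible code of type $g^tu^1$, weight three and distance four with $(q-1)gt(g(t-1)+2u)/6$ codewords.
\end{enumerate}
\end{Corollary}
\begin{proof}
For (1), take the union of $\lambda$ disjoint designs. Conversely, the count in Lemma \ref{upper} applies to any design of index $\lambda$ without repeated blocks. For (2), place the given system on $U$ in each of the $M=t-1$ designs. For (3), follow \cite{cl,ccz}: take $q-1$ disjoint designs, and write the symbol $i$ on the blocks of the $i$th one. Two words from the same design have supports that share at most one point. Two words from different designs differ on the whole union of their supports, which has at least four points.
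\end{proof}

\begin{thebibliography}{99}
\bibitem{ccz} Y. Chang, Y. M. Chee and J. Zhou, A pair of disjoint $3$-GDDs of type $g^tu^1$, arXiv:1008.4408.
\bibitem{cl} Y. M. Chee and S. Ling, Constructions for $q$-ary constant-weight codes, IEEE Trans. Inform. Theory 53 (2007), 135--146.
\bibitem{chr} C. J. Colbourn, D. G. Hoffman and R. Rees, A new class of group divisible designs with block size three, J. Combin. Theory Ser. A 59 (1992), 73--89.
\bibitem{gj} J. E. Graver and W. B. Jurkat, The module structure of integral designs, J. Combin. Theory Ser. A 15 (1973), 75--90.
\bibitem{k2} P. Keevash, The existence of designs II, arXiv:1802.05900.
\bibitem{kc} P. Keevash, Coloured and directed designs, in: Building Bridges II, Springer, 279--315; arXiv:1807.05770.
\bibitem{lei} J. Lei, Completing the spectrum for LGDD$(m^v)$, J. Combin. Des. 5 (1997), 1--11.
\bibitem{lov} L. Lov\'asz, Matching structure and the matching lattice, J. Combin. Theory Ser. B 43 (1987), 187--222.
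\bibitem{lu} J. X. Lu, On large sets of disjoint Steiner triple systems I--VI, J. Combin. Theory Ser. A 34 (1983), 140--182, and 37 (1984), 136--192.
\bibitem{mcd} C. McDiarmid, On the method of bounded differences, in: Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.
\bibitem{ncj} X. Niu, H. Cao and R. Javadi, The spectrum for large sets of $(3,\lambda)$-GDDs of type $g^u$, arXiv:1804.04364.
\bibitem{teir} L. Teirlinck, A completion of Lu's determination of the spectrum for large sets of disjoint Steiner triple systems, J. Combin. Theory Ser. A 57 (1991), 302--305.
\bibitem{dw} D. de Werra, Balanced schedules, INFOR 9 (1971), 230--237.
\bibitem{w} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, Utilitas Math. 4 (1973), 207--215.
\end{thebibliography}

\end{document}
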